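\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Main Theorem}
\newtheorem*{main*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\nrm}[1]{\|#1\|_{*}}

\title[Nondense orbits without conformality]{Schmidt Games and Nondense Orbits of Partially Hyperbolic Systems without Conformality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schmidt games, Hyperplane absolute winning, Nondense orbits, Partially hyperbolic diffeomorphisms, Bunching}

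\begin{document}

\begin{abstract}
Let $f:M\to M$ be a partially hyperbolic diffeomorphism, and let $E(f,y)$ be the set of points whose forward orbit closure misses $y\in M$. We prove that if $f$ is $C^\infty$, then $E(f,y)$ is hyperplane absolute winning, hence winning for Schmidt games, both on $M$ and on every unstable manifold. No conformality is assumed. The same holds for $f$ of class $C^r$, $r>1$, provided that $\|Df|_{E^u}\|<m(Df|_{E^u})^r$ on the nonwandering set. This threshold is exact. For every finite $r\geq1$ we construct a $C^r$ partially hyperbolic diffeomorphism which satisfies the non-strict inequality, and for which $E(f,y)$ is winning neither on $M$ nor on an open family of unstable manifolds.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Schmidt games and nondense orbits}
This paper determines how smooth a partially hyperbolic diffeomorphism has to be for its nondense orbits to form a winning set. Schmidt \cite{S} devised his games to study badly approximable numbers. A winning set may be null and meagre, yet it has full Hausdorff dimension in every open set, and it can be intersected with other winning sets without losing this property. Hyperplane absolute winning (HAW) sets \cite{BFKRW} form a smaller class, which is also invariant under $C^1$ diffeomorphisms. The definitions are recalled in Section 3.

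For a map $f$ of a compact manifold $M$ and a point $y\in M$, put
\[
E(f,y):=\bigl\{z\in M:\ y\notin\overline{\{f^k(z):k\geq0\}}\bigr\}.
\]
When $f$ is partially hyperbolic, put also $E_x(f,y):=E(f,y)\cap W^u(x)$. For linear maps these sets are well understood. After the work of Dani \cite{D}, the set $E(f,y)$ was shown to be winning for toral endomorphisms in \cite{BFK}, and HAW in \cite{BFKRW}. For flows on homogeneous spaces see \cite{AGK}.

\subsection{Nonlinear systems}
Urba\'nski \cite{U} proved that nondense orbits of $C^2$ expanding maps and transitive $C^2$ Anosov diffeomorphisms have full dimension. Tseng proved the winning property for $C^2$ expanding maps of the circle \cite{T1}, and the HAW property for a class of Anosov diffeomorphisms of $\T^2$ that are $C^1$ conjugate to linear ones \cite{T2}. The results closest to ours are due to Wu.

\begin{theorem}[cf. \cite{W1,W3}]\label{wu}
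Let $y\in M$.
\begin{enumerate}
\item If $f$ is a $C^{1+\theta}$ partially hyperbolic diffeomorphism and $Df|_{E^u}$ is conformal (for instance, if $\dim E^u=1$), then $E_x(f,y)$ is winning on $W^u(x)$.
\item If $f$ is a $C^2$ Anosov diffeomorphism and $Df|_{E^u}$ is conformal, then $E(f,y)$ is winning on $M$.
\item If $f$ is a conformal $C^{1+\theta}$ expanding map, then $E(f,y)$ is absolute winning.
\end{enumerate}
\end{theorem}

Without conformality there is the following substitute.

\begin{theorem}[cf. \cite{W2}]
If $f$ is a $C^{1+\theta}$ partially hyperbolic diffeomorphism, then $E_x(f,y)$ is winning for a modified game, played with tilings of $W^u(x)$ induced by $f$. Moreover $E(f,y)$ has full Hausdorff dimension in every nonempty open subset of $M$.
\end{theorem}

The modified game depends on $f$, so it does not allow one to intersect the sets coming from different maps. For Schmidt's own game the nonconformal case is left open in \cite{W2,W3}, and \cite[Section 3.1]{T2} points to the lack of control on the shape of iterated balls as the obstacle. The more recent results known to us concern one-dimensional maps and their products \cite{Du,HLWY}, or rational maps \cite{J}.

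\subsection{Smoothness in place of conformality}
We remove conformality altogether for smooth systems, and show that this cannot be done in any finite regularity. Write $m(L)=\min_{\|v\|=1}\|Lv\|$ for the conorm of a linear map.

\begin{main*}
Let $f$ be a partially hyperbolic diffeomorphism. Suppose that $f$ is $C^\infty$, or that $f$ is $C^r$ with $r>1$ and $\|Df|_{E^u}\|<m(Df|_{E^u})^r$ on the nonwandering set. Then $E(f,y)$ is HAW in $M$ and $E_x(f,y)$ is HAW in $W^u(x)$.
\end{main*}

\begin{main*}
For every finite $r\geq1$, both conclusions can fail if $<$ is replaced by $\leq$. The two sets need not even be winning for Schmidt games.
\end{main*}

The proof of Theorem \ref{wu} rests on bounded distortion of $\|Df^k|_{E^u}\|$, which is not available in general. Our idea is to let Alice produce a distortion bound herself, along the play. As in Yomdin's theory \cite{Y}, rescaling makes the next block of $n$ iterates exponentially close to polynomials of bounded degree. Alice steers away from the places where these polynomials are near the target, and also from the places where the derivative of the last one is small. This shrinks the ball only by a power of $n$, and it restores the bound needed for the next block. Keeping higher derivatives bounded in terms of the first is reminiscent of Burguet's bounded curves \cite{Bu}. The avoidance of a single polynomial comes from Fishman, Kleinbock, Merrill and Simmons \cite{FKMS}, and the device of discarding a fixed proportion of the obstacles at each step comes from \cite{BFK,W1}.

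\section{Formulation of results}

Throughout, $M$ is a smooth compact Riemannian manifold without boundary. For non-integer $r$, the class $C^r$ is the usual H\"older class. A diffeomorphism $f$ is \emph{partially hyperbolic} if there is a continuous $Df$-invariant splitting $TM=E^s\oplus E^c\oplus E^u$ with $E^u\neq0$ such that, in a suitable metric,
\[
\|Dfv^s\|<\|Dfv^c\|<\|Dfv^u\|,\qquad \|Dfv^s\|<1<\|Dfv^u\|
\]
for unit vectors $v^\sigma\in E^\sigma_z$, $z\in M$. We allow $E^c$ or $E^s$ to be trivial. Partial hyperbolicity is a $C^1$-open condition, and the unstable manifolds $W^u(x)$ are complete immersed submanifolds as smooth as $f$ (cf. \cite{HPS}). The nonwandering set is denoted by $\Omega(f)$.

\begin{definition}
An invariant bundle $E$ is \emph{$r$-bunched} if there are $C,\gamma>0$ such that
\[
\|D_zf^n|_E\|\leq Ce^{-\gamma n}\,m(D_zf^n|_E)^r\qquad(z\in M,\ n\geq0).
\]
\end{definition}

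\begin{remark}\label{omega}
A continuous invariant bundle $E$ is $r$-bunched as soon as
\[
\|D_zf|_E\|<m(D_zf|_E)^r\qquad\text{for all }z\in\Omega(f).
\]
Indeed, the inequality then holds with a uniform margin on an open neighborhood of $\Omega(f)$. The complement is covered by finitely many wandering open sets, so each orbit spends a uniformly bounded time there. In particular $E^u$ is always $r$-bunched for large $r$, and a conformal $E^u$ is $r$-bunched for every $r>1$.
\end{remark}

\begin{main}\label{main1}
Let $f$ be a $C^r$ partially hyperbolic diffeomorphism, $1<r\leq\infty$. If $r<\infty$, assume that $E^u$ is $r$-bunched. Then for all $x,y\in M$ the set $E(f,y)$ is HAW in $M$, and the set $E_x(f,y)$ is HAW in $W^u(x)$. In particular both sets are $\alpha$-winning for every $0<\alpha<1/2$.
\end{main}

This contains parts (1) and (2) of Theorem \ref{wu}. It is a special case of the next statement, which also covers expanding maps, other playgrounds and moving targets.

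\begin{theorem}\label{general}
Let $1<r<\infty$ and let $f:M\to M$ be a $C^r$ local diffeomorphism with a continuous invariant splitting $TM=E^-\oplus E^+$, where $E^+\neq0$ is $r$-bunched. Put $\mu_n(z)=m(D_zf^n|_{E^+})$, and assume that for some $C,\gamma>0$
\begin{equation}\label{e:hyp}
\mu_n(z)\geq C^{-1}e^{\gamma n},\qquad \|D_zf^n|_{E^-}\|\leq C\mu_n(z)\qquad(z\in M,\ n\geq0).
\end{equation}
Let $W\subset M$ be a $C^r$ immersed submanifold with $T_zW\not\subset E^-_z$ for all $z\in W$. Then for every sequence $(y_k)_{k\geq0}$ in $M$, the set
\[
\Bigl\{z\in W:\ \inf_{k\geq0}d(f^k(z),y_k)>0\Bigr\}
\]
is HAW in $W$.
\end{theorem}

One may take for $E^+$ any dominating subbundle of $E^u$. Thus $C^{1+\theta}$ regularity is enough in Main Theorem \ref{main1} whenever $E^u$ has a dominated splitting whose fastest bundle is one-dimensional or conformal.

\begin{corollary}\label{cor}
Let $f_1,f_2,\dots$ be self-maps of $M$, each a $C^\infty$ partially hyperbolic diffeomorphism or a $C^\infty$ expanding map, and let $Y\subset M$ be countable. Then $\bigcap_i\bigcap_{y\in Y}E(f_i,y)$ is HAW. Hence it has Hausdorff dimension $\dim M$ in every nonempty open set.
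\end{corollary}

No commutation between the $f_i$ is required. When $E^s\neq0$ the list may contain both $f$ and $f^{-1}$, so the corollary applies to two-sided orbits as well.

Our second result should be compared with Remark \ref{omega}.

\begin{main}\label{main2}
For every real $r\geq1$ there are a $C^r$ partially hyperbolic diffeomorphism $f$ of a compact $8$-manifold $M$ with $\dim E^u=2$, a point $y\in M$ and a nonempty open set $V\subset M$ such that:
\begin{enumerate}
\item $\|D_zf|_{E^u}\|\leq m(D_zf|_{E^u})^r$ for all $z\in\Omega(f)$;
\item $E(f,y)$ is not winning on $M$;
\item $E_x(f,y)$ is not winning on $W^u(x)$ for any $x\in V$.
\end{enumerate}
\end{main}

With $r=1+\theta$, this shows that conformality cannot simply be deleted from Theorem \ref{wu}(1). The example is not transitive and has a nontrivial center. We do not know whether bunching can be dropped in finite regularity for the narrower class of Anosov diffeomorphisms.

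Section 3 describes the games. Theorem \ref{general}, Main Theorem \ref{main1} and Corollary \ref{cor} are proved in Section 4, and Main Theorem \ref{main2} in Section 5. All balls are closed, and $\rho(B)$ is the radius of $B$.

\section{Schmidt games}

Let $S$ be a subset of a complete metric space and let $0<\alpha,\beta<1$. In the \emph{$(\alpha,\beta)$-game}, Bob and Alice alternately choose balls $B_1\supset A_1\supset B_2\supset\cdots$ with $\rho(A_i)=\alpha\rho(B_i)$ and $\rho(B_{i+1})=\beta\rho(A_i)$. Alice wins if the point common to all the balls lies in $S$. The set $S$ is \emph{$\alpha$-winning} if she has a winning strategy for every $\beta$, and \emph{winning} if this holds for some $\alpha$.

Now let $U\subset\R^d$ be open, $S\subset U$ and $0<\beta<1/3$. The \emph{$\beta$-hyperplane game} starts with a ball $B_1\subset U$ chosen by Bob. Given $B_i$, Alice deletes the $\epsilon$-neighborhood of an affine hyperplane, where $0<\epsilon\leq\beta\rho(B_i)$. Bob then chooses $B_{i+1}\subset B_i$ disjoint from it, with $\rho(B_{i+1})\geq\beta\rho(B_i)$. Alice wins if $\bigcap_iB_i$ meets $S$. The set $S$ is \emph{HAW on $U$} if she has a winning strategy for every $\beta$. A subset of a $C^1$ manifold is \emph{HAW} if it is HAW in every chart of an atlas.

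\begin{proposition}[cf. \cite{BFKRW,KW}]\label{haw}
\mbox{}
\begin{enumerate}
\item If $S$ is HAW on $U\subset\R^d$ and $\alpha<1/2$, then Alice can win every $(\alpha,\beta)$-game whose first ball lies in $U$.
\item The HAW property of a subset of a $C^1$ manifold does not depend on the atlas. It is stable under countable intersections and implies full Hausdorff dimension in every nonempty open set.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{riem}
A HAW subset of a complete Riemannian manifold is $\alpha$-winning for every $\alpha<1/2$.
\end{lemma}

\begin{proof}
Take $\alpha<\alpha_0<1/2$ and $L=(\alpha_0/\alpha)^{1/2}$. The balls shrink to a point, so Alice can play arbitrarily until they lie well inside an $L$-bi-Lipschitz chart. From then on she replaces Bob's ball of radius $\rho$ by the concentric Euclidean ball of radius $\rho/L$. She answers it with her strategy for the Euclidean $(\alpha_0,\beta/L^2)$-game. This answer contains the concentric Riemannian ball of radius $\alpha_0\rho/L^2=\alpha\rho$, which she plays. The replaced balls form a legal Euclidean play with the same outcome.
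\end{proof}

In the hyperplane game, we say that Alice \emph{waits} when she deletes a neighborhood of a hyperplane through the center of $B_i$. Then $\beta\rho(B_i)\leq\rho(B_{i+1})\leq\rho(B_i)/2$. Consequently, for any $0<s\leq\rho(B_i)$, she can wait until Bob's ball has radius in $[\beta s,s]$.

\section{Schmidt games without conformality}

Write $r=p+\theta$ with an integer $p\geq1$ and $0<\theta\leq1$. Fix $0<\beta<1/3$ and consider the $\beta$-hyperplane game in $\R^d$. Let $\BB$ be the unit ball.

\subsection{Avoiding polynomials}
For a real polynomial $P$ put $\|P\|_B=\sup_B|P|$. The first lemma is essentially contained in \cite[Section 3]{FKMS}; we include its short proof.

\begin{lemma}\label{one}
For each integer $p\geq0$ there is $\eta_p=\eta_p(d,\beta)\in(0,1)$ with the following property. If Bob has just played $B$ and $\deg P\leq p$, then in finitely many turns Alice can force a ball $B'$ of Bob such that
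\[
\rho(B')\geq\eta_p\rho(B),\qquad |P|\geq\eta_p\|P\|_B\ \text{ on }B'.
\]
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Normalize so that $B=\BB$ and $\|P\|_B=1$. If $|\nabla P|\leq1/4$ on $B$, then $|P|\geq1/2$ on $B$ and we are done.

Otherwise some partial derivative of $P$ has norm at least $1/(4\sqrt d)$. By induction Alice reaches a ball of radius at least $\eta_{p-1}$ on which $|\nabla P|\geq a:=\eta_{p-1}/(4\sqrt d)$. We have $\|D^2P\|\leq C_1=C_1(p,d)$ on $\BB$. Put $s=\min\{\eta_{p-1},\beta a/C_1\}$, and let Alice wait until the radius $\rho$ is in $[\beta s,s]$. On this ball $P$ differs from its affine approximation $P^1$ at the center by at most $C_1\rho^2/2\leq a\beta\rho/2$. Alice deletes the $\beta\rho$-neighborhood of $\{P^1=0\}$. Bob's next ball has radius at least $\beta^2s$, and on it $|P|\geq a\beta\rho/2\geq a\beta^2s/2$.
\end{proof}

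\begin{lemma}\label{many}
There is $A=A(p,d,\beta)>0$ with the following property. If Bob has just played $B$, $n\geq2$, and $q_0,\dots,q_n$ are polynomials of degree at most $p$, then in finitely many turns Alice can force a ball $B'$ of Bob such that
\[
\rho(B')\geq n^{-A}\rho(B),\qquad |q_j|\geq n^{-A}\|q_j\|_B\ \text{ on }B'\quad(0\leq j\leq n).
\]
\end{lemma}

\begin{proof}
We may discard the zero polynomials. Put $\eta=\eta_p$. Cover the compact set $\{P:\deg P\leq p,\ \|P\|_\BB=1\}$ by $Q$ sets of diameter at most $\eta/2$ in the norm $\|\cdot\|_\BB$.

Let $\hat B$ be Bob's current ball. Identify it affinely with $\BB$, and normalize the polynomials not yet treated to have norm one on it. A proportion at least $1/Q$ of them lie in a single set of the cover. Alice applies Lemma \ref{one} to one of these. On the resulting ball all of them satisfy $|q_j|\geq\frac\eta2\|q_j\|_{\hat B}$, and we declare them treated.

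After $R\leq Q\log(n+1)+1$ repetitions every polynomial has been treated, and the radius is at least $\eta^R\rho(B)$. By equivalence of norms on polynomials,
\[
\|q_j\|_{\hat B}\geq c(p,d)\bigl(\rho(\hat B)/\rho(B)\bigr)^p\|q_j\|_B\geq c(p,d)\,\eta^{pR}\|q_j\|_B .
\]
Since $R=O(\log n)$, the lemma follows.
\end{proof}

\subsection{Growth of derivatives}
From now on we are in the setting of Theorem \ref{general}. Embed $M$ smoothly in some $\R^D$ and use the induced metric; this only changes the constants $C$. Let $\iota:U\to W$ be a local $C^r$ parametrization, with $U\subset\R^d$ open, and let $B_1\subset U$ be Bob's first ball. Put
\[
G_k=f^k\circ\iota:\ B_1\to\R^D .
\]
We use one $\gamma$ for \eqref{e:hyp} and for bunching, and set $\gamma'=\gamma\min\{1,r-1\}$.

\begin{lemma}\label{growth}
After enlarging $C$, we have
\begin{align}
\|DG_{k+j}(x)\|&\geq C^{-1}\mu_j(G_k(x))\,\|DG_k(x)\| &&(x\in B_1,\ k,j\geq0),\label{e:lower}\\
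\|D_zf^j\|/\mu_j(z)&\leq Ce^{-\gamma'n}\mu_n(z)^{r-1} &&(z\in M,\ 0\leq j\leq n).\label{e:bunch}
\end{align}
\end{lemma}

\begin{proof}
Let $\pi^\pm$ be the projections of the splitting, and $b_k(x)=\|\pi^+DG_k(x)\|$. By invariance, $b_{k+j}(x)\geq\mu_j(G_k(x))b_k(x)$. The function $b_0$ is continuous and positive, because $TW\not\subset E^-$. So it is bounded below on $B_1$, and \eqref{e:hyp} gives
\[
\|\pi^-DG_k(x)\|\leq \mathrm{const}\cdot\mu_k(\iota(x))\leq\mathrm{const}\cdot b_k(x).
\]
Thus $b_k$ and $\|DG_k\|$ are comparable, uniformly in $k$ and $x$. This proves \eqref{e:lower}.

By \eqref{e:hyp} and bunching, $\|D_zf^j\|\leq\mathrm{const}\cdot e^{-\gamma j}\mu_j(z)^r$. Also
\[
\mu_n(z)\geq\mu_{n-j}(f^j(z))\mu_j(z)\geq C^{-1}e^{\gamma(n-j)}\mu_j(z).
\]
Hence $\|D_zf^j\|/\mu_j(z)\leq\mathrm{const}\cdot e^{-\gamma j-\gamma(r-1)(n-j)}\mu_n(z)^{r-1}$, which gives \eqref{e:bunch}.
\end{proof}

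For $g:\BB\to\R^D$ define
\[
[g]=\sup_{t\neq t'}\frac{\|D^pg(t)-D^pg(t')\|}{|t-t'|^\theta},\qquad
\nrm{g}=\max\Bigl\{[g],\ \max_{1\leq s\leq p}\sup_\BB\|D^sg\|\Bigr\}.
\]
For a map $G$ on a ball $B=B(x_0,\rho)$, let $G^B(t)=G(x_0+\rho t)$, $t\in\BB$. If $B'\subset B$ and $\lambda=\rho(B')/\rho(B)$, then
\begin{equation}\label{e:scale}
[G^{B'}]\leq\lambda^r[G^B],\qquad \nrm{G^{B'}}\leq\lambda\nrm{G^B},\qquad
\inf_\BB\|DG^{B'}\|=\rho(B')\inf_{B'}\|DG\| .
\end{equation}

The next lemma says that on a very small image only the linear part of $f^j$ affects the top seminorm.

\begin{lemma}\label{compose}
For every $n$ there is $\delta_n>0$ with the following property. If $g:\BB\to M$ satisfies $\nrm g\leq\delta\leq\delta_n$ and $z=g(0)$, then for $0\leq j\leq n$
\[
[f^j\circ g]\leq2\|D_zf^j\|\,\delta,\qquad \mu_j(g(t))\geq\tfrac12\mu_j(z)\quad(t\in\BB).
\]
\end{lemma}

\begin{proof}
The second inequality follows from $|g(t)-z|\leq\delta$ and the uniform continuity of $\log\mu_j$.

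For the first, let $\pi$ be the nearest point projection onto $M$. Choose a compactly supported $C^r$ map $F_j:\R^D\to\R^D$ equal to $f^j\circ\pi$ near $M$. Then $L=D_zF_j$ has norm $\|D_zf^j\|$. With $R=F_j-L$ we have $f^j\circ g=Lg+R\circ g$, and $[Lg]\leq\|L\|\delta$.

Let $C_n$ denote constants independent of $z$, $g$ and $\delta\leq1$. Since $DR(z)=0$, the supremum and the $\theta$-H\"older seminorm of $DR\circ g$ are at most $C_n\delta^\theta$. Those of $D^sg$, $1\leq s\leq p$, are at most $2\delta$, and those of $D^sR\circ g$ are at most $C_n$. By the chain rule, $D^p(R\circ g)$ is $(DR\circ g)D^pg$ plus terms containing at least two derivatives of $g$ as factors. Therefore $[R\circ g]\leq C_n\delta^{1+\theta}$. As $\|L\|\geq\mu_j(z)\geq C^{-1}$, this is at most $\|L\|\delta$ for small $\delta$.
\end{proof}

\subsection{Alice's strategy}
We first fix the constants. Let $A$ be as in Lemma \ref{many}. By equivalence of norms there is $c\in(0,1)$ such that, for every polynomial map $P:\R^d\to\R^D$ of degree at most $p$:
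\begin{equation}\label{e:equiv}
\begin{aligned}
&\text{some coordinate $q$ of $P$ has }\|q\|_\BB\geq c\|DP(0)\|;\\
&\text{some entry $q$ of the matrix $DP$ has }\|q\|_\BB\geq c\nrm P .
\end{aligned}
\end{equation}
Since $\iota$ is an immersion, there is $C_0$ such that for all balls $B\subset B_1$
\begin{equation}\label{e:start}
\nrm{\iota^B}\leq C_0\rho(B),\qquad \inf_\BB\|D\iota^B\|\geq\rho(B)/C_0 .
\end{equation}
Put
\[
\varepsilon=\frac{\gamma'}{2r},\qquad \kappa=n^{-A-1},\qquad \zeta=4C^2\kappa^{-1}e^{-\gamma'n/2},
\]
where $n\geq2$ is so large that
\begin{equation}\label{e:n}
Ce^{(\varepsilon-\gamma)n}\leq1,\qquad \zeta\leq\frac c2n^{-A},\qquad \frac{Ce^{-\varepsilon n}}{\beta\kappa}\leq n^{-A},\qquad
\kappa\leq\min\Bigl\{\frac{\beta c}4n^{-A},\frac\beta{C_0^2}\Bigr\}.
\end{equation}
Finally let $\delta=\min\{\delta_n,C_0\rho(B_1)\}$.

\begin{definition}
A ball $B\subset B_1$ is \emph{$k$-tame} if
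\[
\nrm{G_k^B}\leq\delta\qquad\text{and}\qquad\inf_\BB\|DG_k^B\|\geq\kappa\delta .
\]
\end{definition}

\begin{proposition}\label{step}
There is $c_*>0$, independent of $k$ and $B$, with the following property. If Bob has just played a $k$-tame ball $B$, then in finitely many turns Alice can force a $(k+n)$-tame ball of Bob on which
\[
|G_{k+j}-y_{k+j}|\geq c_*\qquad(0\leq j<n).
\]
\end{proposition}

\begin{proof}
Let $z=G_k^B(0)$ and $\mu_j=\mu_j(z)$. By Lemma \ref{compose} and \eqref{e:lower}, for $0\leq j\leq n$,
\begin{equation}\label{e:block}
[G_{k+j}^B]\leq2\|D_zf^j\|\delta,\qquad \inf_\BB\|DG_{k+j}^B\|\geq\frac{\mu_j\kappa\delta}{2C}.
\end{equation}

\emph{Step 1: the iterates become almost polynomial.} Let $\tau=e^{\varepsilon n}/\mu_n$. By \eqref{e:hyp} and \eqref{e:n}, $\tau\leq1$. Alice waits until Bob plays a ball $B^*$ with $\lambda:=\rho(B^*)/\rho(B)\in[\beta\tau,\tau]$. Put
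\[
h_j=G_{k+j}^{B^*},\qquad \sigma_j=\frac{\lambda\mu_j\kappa\delta}{2C}.
\]
By \eqref{e:scale} and \eqref{e:block}, $\|Dh_j\|\geq\sigma_j$ on $\BB$. Using also \eqref{e:bunch},
\[
\frac{[h_j]}{\sigma_j}\leq\frac{4C}\kappa\cdot\frac{\|D_zf^j\|}{\mu_j}\,\lambda^{r-1}
\leq\frac{4C^2}\kappa\,e^{-\gamma'n}(\mu_n\tau)^{r-1}\leq\zeta .
\]
Let $P_j$ be the Taylor polynomial of $h_j$ at $0$ of degree $p$. Then
\begin{equation}\label{e:taylor}
\sup_\BB|h_j-P_j|\leq\zeta\sigma_j,\qquad \nrm{h_j-P_j}\leq\zeta\sigma_j,\qquad \|DP_j(0)\|\geq\sigma_j .
\end{equation}
Put $\sigma=\nrm{P_n}$. We have $\sigma\geq\sigma_n$, and so $\nrm{h_n}\leq2\sigma$.

\emph{Step 2: avoiding the targets and the small derivatives.} By \eqref{e:equiv}, for each $j<n$ there is a coordinate $q_j$ of $P_j-y_{k+j}$ with $\|q_j\|_\BB\geq c\sigma_j$. There is also an entry $q_n$ of $DP_n$ with $\|q_n\|_\BB\geq c\sigma$. Alice regards $q_0,\dots,q_n$ as polynomials on $B^*$ and applies Lemma \ref{many}. She obtains a ball $B'$ with $\rho(B')\geq n^{-A}\rho(B^*)$. By \eqref{e:taylor} and \eqref{e:n}, on the subball of $\BB$ corresponding to $B'$ we have
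\begin{equation}\label{e:avoid}
|h_j-y_{k+j}|\geq\frac c2n^{-A}\sigma_j\quad(j<n),\qquad \|Dh_n\|\geq\frac c2n^{-A}\sigma .
\end{equation}
Since $\lambda\geq\beta/\max_M\mu_n$ and $\mu_j\geq C^{-1}$, the first bound is at least a constant $c_*>0$ independent of $k$ and $B$.

\emph{Step 3: restoring tameness.} Let $\lambda_*=\delta/(2\sigma)$. By \eqref{e:n},
\[
\lambda_*\leq\frac\delta{2\sigma_n}=\frac C{\lambda\mu_n\kappa}\leq\frac{Ce^{-\varepsilon n}}{\beta\kappa}\leq n^{-A}\leq\frac{\rho(B')}{\rho(B^*)} .
\]
So Alice can wait until Bob plays $B''\subset B'$ with $\rho(B'')/\rho(B^*)\in[\beta\lambda_*,\lambda_*]$. By \eqref{e:scale} and \eqref{e:avoid},
\[
\nrm{G_{k+n}^{B''}}\leq2\sigma\lambda_*=\delta,\qquad
\inf_\BB\|DG_{k+n}^{B''}\|\geq\beta\lambda_*\cdot\frac c2n^{-A}\sigma=\frac{\beta c}4n^{-A}\delta\geq\kappa\delta .
\]
Thus $B''$ is $(k+n)$-tame.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
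Alice waits until Bob's radius lies in $[\beta\delta/C_0,\delta/C_0]$. This ball is $0$-tame by \eqref{e:start} and \eqref{e:n}. She then applies Proposition \ref{step} with $k=0,n,2n,\dots$. Any point $x$ lying in all the balls satisfies $|f^k(\iota(x))-y_k|\geq c_*$ for all $k\geq0$. Since $\iota$, $\beta$ and $B_1$ were arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main1}]
If $r=\infty$, replace it by a finite $r$ for which $E^u$ is $r$-bunched (Remark \ref{omega}). Apply Theorem \ref{general} with $E^+=E^u$, $E^-=E^s\oplus E^c$, $y_k=y$, and $W=M$ or $W=W^u(x)$. The last assertion follows from Lemma \ref{riem}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For an expanding map, apply Theorem \ref{general} with $E^+=TM$, $E^-=0$ and $r$ large. Thus every $E(f_i,y)$ is HAW, and Proposition \ref{haw}(2) applies.
\end{proof}

\section{Failure of the winning property at the threshold}

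Fix $r\geq1$. The notation of this section is independent of that of Section 4. We construct a skew product with two unstable directions. The second is expanded at a constant rate $K$. The rate of the first oscillates slowly, and during long periods it slightly exceeds $rK$. At the start of such a period we insert a $C^r$-small shear along the first direction, which oscillates rapidly along the second. Bob can prescribe the value of the shear digit by digit, and by the end of the period the shear has grown enough to carry the orbit to $y$. Shears along an invariant direction also underlie de la Llave's examples of non-smooth conjugacies \cite{L}.

\subsection{The fiber}
Let $G=SL(2,\R)\times SL(2,\R)$, and let $\Gamma$ be an irreducible cocompact lattice in $G$. Such lattices arise from quaternion division algebras over real quadratic fields that split at both real places. Put $X=G/\Gamma$. In the $i$th factor let
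\[
a_i(t)=\begin{pmatrix}e^{t/2}&0\\0&e^{-t/2}\end{pmatrix},\qquad h_i(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},
\]
so that $a_i(t)h_i(s)=h_i(e^ts)a_i(t)$. Give $X$ the metric induced by the right-invariant metric for which the generators of $a_i$, of $h_i$ and of the transposes of $h_i$ are orthonormal. Right-invariant vector fields identify each tangent space with $\mathfrak g_1\oplus\mathfrak g_2$, and the derivative of $z\mapsto gz$ becomes $\mathrm{Ad}\,g$.

By Moore's theorem \cite{Mo}, each $a_i(1)$ is mixing on $X$. By Bowen's theorem \cite{Bo}, the horospherical subgroup of a weakly mixing, $\mathrm{Ad}$-diagonalizable translation of a compact quotient $G/\Gamma$ is uniquely ergodic. So both flows $h_i$ are uniquely ergodic, with an invariant measure of full support. Hence for each $\varepsilon>0$ there is $\ell(\varepsilon)>0$ such that
\begin{equation}\label{e:dense}
\{h_i(t)z:0\leq t\leq\ell(\varepsilon)\}\ \text{ is $\varepsilon$-dense in $X$}\qquad(z\in X,\ i=1,2).
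\end{equation}

Fix disjoint balls $B(z^0,3\varepsilon_0)$ and $B(z^1,3\varepsilon_0)$ in $X$, and a smooth function $\psi:X\to[0,1]$ equal to $0$ on the first and to $1$ on the second. Put
\[
\ell_0=\ell(\varepsilon_0),\qquad \beta_0=(1+\ell_0/\varepsilon_0)^{-1}.
\]

\subsection{The unperturbed system}
Let $\T^2=\R/\Z\times\R/2\pi\Z$, with points $b=(\omega,\vartheta)$. For $0<\omega<1$ we use the coordinate $\xi=e^{1/\omega}\in(e,\infty)$. Let $\chi(\xi)$ be smooth, zero for $\xi\leq3$, positive for $\xi>3$, and equal to $1$ for $\xi\geq4$. Consider the vector field
\[
\chi(\xi)\Bigl(\partial_\xi+\bigl(\xi^{-1}-\xi^{-1/2}\sin(\vartheta-\log\xi)\bigr)\partial_\vartheta\Bigr).
\]
Since $\partial_\xi=-\omega^2e^{-1/\omega}\partial_\omega$, its coefficients are flat at $\omega=0$. So it extends by zero to a smooth field on $\T^2$. Let $\Phi^t$ be its flow, and choose $L\geq1$ with $\|D\Phi^t\|\leq e^{L|t|}$ for all $t$.

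Put $v=\vartheta-\log\xi\pmod{2\pi}$ and
\[
O=\{|\xi-5|<1/4,\ |v|<1\}.
\]
Along forward orbits starting in $\overline O$ we have $\dot\xi=1$ and $\dot v=-\xi^{-1/2}\sin v$. Therefore
\begin{equation}\label{e:base}
\xi(t)=\xi(0)+t,\qquad v(t)=O(e^{-\sqrt t}).
\end{equation}

Choose $\vartheta_0>0$ and a smooth function $\eta:\R\to[0,1]$ supported in $(-1,1)$, equal to $1$ on $[-\vartheta_0,\vartheta_0]$, with $-\frac1{2r}\leq\vartheta\eta'(\vartheta)\leq0$. This is possible because $\int_0^1d\vartheta/\vartheta=\infty$. Let $g$ be the $2\pi$-periodic function equal to $\eta(\vartheta)(1-e^{-\vartheta})$ on $[-\pi,\pi]$. On that interval $g+g'=\eta+\eta'\cdot(1-e^{-\vartheta})$, so
\begin{equation}\label{e:g}
-1/r\leq g+g'\leq1 .
\end{equation}
Define a smooth function on $\T^2$ by
\[
\tau=K+(r-1)K\,(g+g')(\vartheta)+\chi(\xi)\,\xi^{-1/2}\bigl(\tfrac12g+g'\bigr)(\vartheta),
\]
the last term being zero at $\omega=0$. By \eqref{e:g} we can fix $K\geq L+2$ so large that $\tau\geq L+2$ everywhere. Put
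\[
T_t(b)=\int_0^t\tau(\Phi^sb)\,ds,\qquad T(t)=Kt+\bigl((r-1)Kt+\sqrt t\,\bigr)g(\log t).
\]
Then $\|dT_t\|=O(e^{Lt})$. For $b\in\overline O$, \eqref{e:base} gives $\tau(\Phi^sb)=T'(\xi(0)+s)+O(e^{-\sqrt s})$. As $T'$ is bounded on $[1,\infty)$, there is $C_0$ with
\begin{equation}\label{e:T}
|T_t(b)-T(t)|\leq C_0\qquad(b\in\overline O,\ t\geq1).
\end{equation}

Call $(n,k)$ \emph{admissible} if $n=\lceil e^{2\pi\nu-\vartheta_0}\rceil$ and $k=\lfloor e^{2\pi\nu}\rfloor$ for a large integer $\nu$. For $n\leq t\leq k$ we have $g(\log t)=1-e^{2\pi\nu}/t$. It follows that
\[
T(k)=Kk+O(1),\qquad T(n)=Kn-(r-1)K(k-n)-\frac{k-n}{\sqrt n}+O(1).
\]
Since $k-n$ is comparable to $n$, there is $c>0$ such that for all large admissible pairs
\begin{equation}\label{e:gain}
T(n)\leq Kn,\qquad T(k)-T(n)\geq rK(k-n)+c\sqrt n .
\end{equation}
By \eqref{e:base}, moreover,
\begin{equation}\label{e:limit}
\Phi^k(b)\to(0,0)\quad\text{as }\nu\to\infty,\ \text{ for every }b\in O .
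\end{equation}

On $M=X\times\T^2$ define
\[
f_0(z,b)=\bigl(a_1(T_1(b))\,a_2(K)\,z,\ \Phi^1b\bigr).
\]
Let $E^u$ be spanned by the generators of $h_1,h_2$, and $E^s$ by their transposes. Let $E^c$ be spanned by the generators of $a_1,a_2$ and the tangent plane of $\T^2$. These bundles are invariant. Vectors in $E^u$ are expanded, and vectors in $E^s$ contracted, by a factor of at least $e^{L+2}$. On $E^c$ the derivative is block triangular, with diagonal blocks $\mathrm{Id}$ and $D\Phi^1$ and off-diagonal block $dT_1$. Multiplying the metric of $\T^2$ by a large constant does not change $L$ and makes the off-diagonal block small. The norm and conorm on $E^c$ then lie in $[e^{-L-1},e^{L+1}]$. Thus $f_0$ is partially hyperbolic for the product metric, which we fix.

For a $C^r$ function $\varphi:M\to\R$ put
\[
f_\varphi(z,b)=f_0\bigl(h_1(\varphi(z,b))z,\ b\bigr).
\]
There is $\varepsilon_*>0$ such that $f_\varphi$ is a $C^r$ partially hyperbolic diffeomorphism whenever $\|\varphi\|_{C^r}\leq\varepsilon_*$. The bundle $E^u$ above is $Df_\varphi$-invariant and lies in the unstable cone field, so it is the unstable bundle of $f_\varphi$. Hence
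\[
W^u(z,b)=\{(h_1(s)h_2(t)z,\ b):s,t\in\R\}.
\]

\subsection{Construction of the shears}
Put $V=X\times O$. Fix a sequence $(q_j)_{j\geq1}$ of integers $\geq2$ in which every such integer occurs infinitely often. Fix a smooth function $\zeta$ supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$.

We construct inductively admissible pairs $(n_j,k_j)$ with $n_j>k_{j-1}$, where $k_0=1$, and smooth functions $\varphi_j$ supported in $\{|\xi-5-n_j|<1/2\}$. By \eqref{e:base}, an orbit starting in $\overline V$ can meet the support of $\varphi_j$ only at time $n_j$.

Suppose that $\varphi_1,\dots,\varphi_{j-1}$ have been chosen, and let $f_{j-1}=f_{\varphi_1+\dots+\varphi_{j-1}}$. The groups $a_1,a_2$ normalize $h_1$. So there is a smooth function $\Psi$ on $\overline V$ such that, for all integers $t\geq k_{j-1}$ and all $x=(z,b)\in\overline V$,
\[
f_{j-1}^t(x)=\bigl(Z_{t,Kt}(x),\Phi^tb\bigr),\qquad\text{where}\quad Z_{t,s}(x):=a_1(T_t(b))\,a_2(s)\,h_1(\Psi(x))\,z .
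\]

\begin{lemma}\label{lip}
There is $C_j$ such that for $t\geq k_{j-1}$, $s\geq0$, $t'\in\R$ and $(z,b)\in V$,
\begin{gather}
\|DZ_{t,s}(z,b)\|\leq e^s+C_je^{T(t)},\label{e:lip1}\\
d\bigl(Z_{t,s}(h_2(t')z,b),\ h_2(e^st')Z_{t,s}(z,b)\bigr)\leq C_je^{T(t)}|t'|.\label{e:lip2}
\end{gather}
\end{lemma}

\begin{proof}
The two factors of $G$ commute. Hence the $\mathfrak g_2$-component of $DZ_{t,s}$ is $\mathrm{Ad}\,a_2(s)$ applied to the $\mathfrak g_2$-component of the vector, and has norm $e^s$. The $\mathfrak g_1$-component has norm at most $\mathrm{const}\cdot e^{T_t(b)}+\|dT_t\|$, with a constant depending on $\Psi$. Since $T_t\geq Lt$, \eqref{e:lip1} follows from \eqref{e:T}.

The two points in \eqref{e:lip2} differ by the action of
\[
h_1\Bigl(e^{T_t(b)}\bigl(\Psi(h_2(t')z,b)-\Psi(z,b)\bigr)\Bigr),
\]
and the flows $h_i$ have unit speed. This gives \eqref{e:lip2}.
\end{proof}

Put $q=q_j$, $\ell=\ell(1/j)$ and $\ell'=\ell e^{4C_0}$. Choose $\varepsilon_j\in(0,1)$ such that
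\begin{equation}\label{e:unif}
d(h_1(t)z,h_1(t')z')\leq1/j\quad\text{if }t,t'\in[0,\ell'],\ |t-t'|\leq\varepsilon_j,\ d(z,z')\leq\varepsilon_j ,
\end{equation}
and choose $N\geq1$ with $2^{-N}\ell'\leq\varepsilon_j/2$. Let $(n,k)$ be a large admissible pair, to be specified below. Define
\[
\Delta=\ell\,e^{2C_0-T(k)+T(n)},\qquad \Lambda(b)=\Delta\,e^{T_k(b)-T_n(b)} .
\]
By \eqref{e:T}, $\ell\leq\Lambda\leq\ell'$ on $O$. By \eqref{e:lip1}, the relation $T(k)=Kk+O(1)$ and the bound on $dT_t$, there is $C_j'\geq1$, independent of $(n,k)$, such that
\begin{equation}\label{e:lip3}
\|DZ_{k,Kk}\|\leq C_j'e^{Kk},\qquad \|d\Lambda\|\leq C_j'e^{Kk}\qquad\text{on }V .
\end{equation}
Let $\rho_0$ be the largest integer power of $q$ with $C_j'e^{Kk}\rho_0\leq\varepsilon_j/2$. Put
\[
\rho_i=q^{-i}\rho_0,\qquad s_i=\log(\varepsilon_0/\rho_i)-Kn\qquad(1\leq i\leq N),
\]
and define
\[
\varphi_j(z,b)=\Delta\,\zeta(\xi-5-n)\sum_{i=1}^N2^{-i}\,\psi\bigl(a_2(s_i)z\bigr).
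\]

\begin{lemma}\label{small}
For fixed $j$, we have $\|\varphi_j\|_{C^r}\to0$ as the admissible pair $(n,k)$ tends to infinity.
\end{lemma}

\begin{proof}
For $s\geq0$ we have $\|\psi\circ a_2(s)\|_{C^r}=O(e^{rs})$. For integer $r$ this holds because $\|\mathrm{Ad}\,a_2(s)\|=e^s$, and for other $r$ it follows by interpolation. The $C^r$ norm of $\zeta(\xi-5-n)$, as a function of $\omega$, is at most a fixed power $n^{C}$. Finally $s_i=K(k-n)+O_j(1)$. By \eqref{e:gain},
\[
\|\varphi_j\|_{C^r}=O_j\bigl(n^{C}e^{rK(k-n)-T(k)+T(n)}\bigr)=O_j\bigl(n^Ce^{-c\sqrt n}\bigr).\qedhere
\]
\end{proof}

We now take $(n_j,k_j)=(n,k)$ so large that:
\begin{enumerate}
\item[(a)] $n>k_{j-1}$, all $s_i$ are positive, and $\rho_0$ is smaller than $1/j$ and than all radii $\rho_i$ of the earlier stages;
\item[(b)] $\|\varphi_j\|_{C^r}\leq2^{-j}\varepsilon_*$;
\item[(c)] $C_je^{T(n)}\rho_0\,(1+\ell_0/\varepsilon_0)\leq\varepsilon_0$.
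\end{enumerate}
Condition (c) can be met because $e^{T(n)}\rho_0\leq e^{-K(k-n)}$. This completes the induction. Put
\[
\varphi=\sum_{j\geq1}\varphi_j,\qquad f=f_\varphi .
\]
By (b), $f$ is a $C^r$ partially hyperbolic diffeomorphism.

Let $x=(z,b)\in V$, and keep the notation of stage $j$. The orbits of $x$ under $f$ and $f_{j-1}$ agree up to time $n$. At that time the shear $\varphi_j$ acts, with $\zeta=1$, and no further shear acts before time $k$. Since $a_2(s_i)Z_{n,Kn}=Z_{n,\log(\varepsilon_0/\rho_i)}$, we obtain
\begin{equation}\label{e:fk}
\begin{gathered}
f^k(x)=\Bigl(h_1\bigl(\Lambda(b)\Sigma(x)\bigr)Z_{k,Kk}(x),\ \Phi^kb\Bigr),\\
\text{where}\quad\Sigma(x)=\sum_{i=1}^N2^{-i}\,\psi\bigl(Z_{n,\log(\varepsilon_0/\rho_i)}(x)\bigr).
\end{gathered}
\end{equation}

\subsection{Bob's strategy}
Fix any $z_*\in X$ and let $y=(z_*,(0,0))$. We treat two games at once: the game on $M$ started inside $V$, and the game on an unstable manifold through a point of $V$, which is contained in $V$. In both cases each point of a ball is joined to the center by a path in $V$ of length at most the radius, so the derivative bounds above apply. In both cases the orbits of $h_2$ are unit speed curves in the playground.

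\begin{proposition}\label{bob}
Consider the $(\alpha,\beta)$-game with $\beta\leq\beta_0$ and $\alpha\beta=1/q_j$. Suppose that Bob has just played a ball $B\subset V$ whose radius is the number $\rho_0$ of stage $j$. Then in $N$ more turns he can reach a ball on which the $X$-coordinate of $f^{k_j}$ is within $2/j$ of $z_*$.
\end{proposition}

\begin{proof}
Let $x_0=(z_0,b_0)$ be the center of $B$. By \eqref{e:dense} there is $t_*\in[0,\ell]$ with
\begin{equation}\label{e:tstar}
d\bigl(h_1(t_*)Z_{k,Kk}(x_0),z_*\bigr)\leq1/j .
\end{equation}
Since $t_*/\Lambda(b_0)\in[0,1]$, there are digits $e_1,\dots,e_N\in\{0,1\}$ with
\[
\Bigl|\sum_{i=1}^N2^{-i}e_i-\frac{t_*}{\Lambda(b_0)}\Bigr|\leq2^{-N}.
\]

Bob's next $N$ balls have radii $\rho_1,\dots,\rho_N$, and he uses the $i$th of them to fix the $i$th digit. Put $\Xi=Z_{n,\log(\varepsilon_0/\rho_i)}$. Alice's preceding ball has radius $\rho_i/\beta$ and some center $(z',b')$. By \eqref{e:dense} there is $t''\in[0,\ell_0]$ such that $h_2(t'')\Xi(z',b')$ is within $\varepsilon_0$ of $z^{e_i}$. Let $t'=t''\rho_i/\varepsilon_0$. Bob plays the ball of radius $\rho_i$ centered at $(h_2(t')z',b')$. This is legal, because
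\[
t'+\rho_i\leq\rho_i(1+\ell_0/\varepsilon_0)\leq\rho_i/\beta .
\]
For $x$ in this ball, \eqref{e:lip2}, \eqref{e:lip1} and (c) give
\[
d(\Xi(x),z^{e_i})\leq\varepsilon_0+C_je^{T(n)}t'+\bigl(\varepsilon_0/\rho_i+C_je^{T(n)}\bigr)\rho_i\leq3\varepsilon_0 .
\]
Hence $\psi\circ\Xi=e_i$ on the whole ball.

Let $x=(z,b)$ lie in the last of these balls. Then $\Sigma(x)=\sum_i2^{-i}e_i$. By \eqref{e:lip3} and the choice of $\rho_0$ and $N$,
\begin{gather*}
|\Lambda(b)\Sigma(x)-t_*|\leq|\Lambda(b)-\Lambda(b_0)|+2^{-N}\ell'\leq\varepsilon_j,\\
d\bigl(Z_{k,Kk}(x),Z_{k,Kk}(x_0)\bigr)\leq\varepsilon_j .
\end{gather*}
The conclusion follows from \eqref{e:fk}, \eqref{e:unif} and \eqref{e:tstar}.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{main2}]
The coordinate $\omega$ evolves independently of the others, and it is strictly decreasing where $\xi>3$. Hence
\[
\Omega(f)\subset\{\omega=0\}\cup\{\xi\leq3\}.
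\]
On this set $\Phi^t$ is the identity, and $\varphi$, $d\varphi$ and the last term of $\tau$ vanish. So $Df|_{E^u}=\mathrm{diag}(e^\tau,e^K)$ there, with $K/r\leq\tau\leq rK$ by \eqref{e:g}. This proves (1).

To prove (2) and (3), let $0<\alpha<1$ be arbitrary. Choose an integer $q\geq2$ with $\beta:=1/(\alpha q)\leq\beta_0$. Bob opens the $(\alpha,\beta)$-game with a ball inside $V$ whose radius is an integer power of $q$. His radii then run through all smaller powers of $q$. So for every large $j$ with $q_j=q$ he plays, at some turn, a ball whose radius is the $\rho_0$ of stage $j$, and he then follows Proposition \ref{bob}. By (a), different stages use disjoint sets of turns.

Let $x_\infty$ be the outcome. By Proposition \ref{bob} and \eqref{e:limit}, $f^{k_j}(x_\infty)\to y$ as $j\to\infty$ along the indices with $q_j=q$. Therefore $x_\infty\notin E(f,y)$, and Bob wins. Thus, on either playground, the target set is not $\alpha$-winning for any $\alpha$.
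\end{proof}

\begin{thebibliography}{99}

\bibitem{AGK}
J.~An, L.~Guan and D.~Kleinbock, \emph{Nondense orbits on homogeneous spaces and applications to geometry and number theory}, arXiv:2001.05174.

\bibitem{Bo}
R.~Bowen, \emph{Weak mixing and unique ergodicity on homogeneous spaces}, Israel J. Math. 23 (1976), 267--273.

\bibitem{BFK}
R.~Broderick, L.~Fishman and D.~Kleinbock, \emph{Schmidt's game, fractals, and orbits of toral endomorphisms}, Ergodic Theory Dynam. Systems 31 (2011), 1095--1107.

\bibitem{BFKRW}
R.~Broderick, L.~Fishman, D.~Kleinbock, A.~Reich and B.~Weiss, \emph{The set of badly approximable vectors is strongly $C^1$ incompressible}, Math. Proc. Cambridge Philos. Soc. 153 (2012), 319--339.

\bibitem{Bu}
D.~Burguet, \emph{Symbolic extensions in intermediate smoothness on surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012), 337--362.

\bibitem{D}
S.~G.~Dani, \emph{On orbits of endomorphisms of tori and the Schmidt game}, Ergodic Theory Dynam. Systems 8 (1988), 523--529.

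\bibitem{Du}
J.~Duvall, \emph{Absolute winning exceptional sets for intermittent interval maps}, arXiv:2607.07947.

\bibitem{FKMS}
L.~Fishman, D.~Kleinbock, K.~Merrill and D.~Simmons, \emph{Intrinsic Diophantine approximation on manifolds: general theory}, arXiv:1509.05439.

\bibitem{HPS}
M.~Hirsch, C.~Pugh and M.~Shub, \emph{Invariant manifolds}, Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem{HLWY}
J.~Huang, B.~Li, B.~Wang and N.~Yuan, \emph{A winning approach to the intersections of twisted non-recurrent sets with fractals}, arXiv:2512.07686.

\bibitem{J}
H.~Ji, \emph{Absolute winning properties of exceptional sets for rational maps}, arXiv:2610.27796.

\bibitem{KW}
D.~Kleinbock and B.~Weiss, \emph{Values of binary quadratic forms at integer points and Schmidt games}, Contemp. Math. 631 (2015), 77--92.

\bibitem{L}
R.~de la Llave, \emph{Smooth conjugacy and S-R-B measures for uniformly and non-uniformly hyperbolic systems}, Comm. Math. Phys. 150 (1992), 289--320.

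\bibitem{Mo}
C.~C.~Moore, \emph{Ergodicity of flows on homogeneous spaces}, Amer. J. Math. 88 (1966), 154--178.

\bibitem{S}
W.~M.~Schmidt, \emph{On badly approximable numbers and certain games}, Trans. Amer. Math. Soc. 123 (1966), 178--199.

\bibitem{T1}
J.~Tseng, \emph{Schmidt games and Markov partitions}, Nonlinearity 22 (2009), 525--543.

\bibitem{T2}
J.~Tseng, \emph{Nondense orbits for Anosov diffeomorphisms of the $2$-torus}, Real Anal. Exchange 41 (2016), 307--314.

\bibitem{U}
M.~Urba\'nski, \emph{The Hausdorff dimension of the set of points with nondense orbit under a hyperbolic dynamical system}, Nonlinearity 4 (1991), 385--397.

\bibitem{W1}
W.~Wu, \emph{Schmidt games and nondense forward orbits of certain partially hyperbolic systems}, arXiv:1311.5309.

\bibitem{W2}
W.~Wu, \emph{Modified Schmidt games and non-dense forward orbits of partially hyperbolic systems}, arXiv:1504.01835.

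\bibitem{W3}
W.~Wu, \emph{On non-dense orbits of certain non-algebraic dynamical systems}, arXiv:1507.08149.

\bibitem{Y}
Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

\end{thebibliography}
\end{document}
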